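\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\uni}{\operatorname{uni}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cs}{\mathrm C^*}
\newcommand{\Ccat}{\mathsf C_1^*\mathsf{cat}}
\newcommand{\CC}{\mathcal C}
\newcommand{\Weq}{\mathrm{Weq}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\I}{\mathbf I}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
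\newtheorem{example}[thm]{Example}
\newtheorem*{conventions*}{Conventions}

\begin{document}

\title{Rigidity of the unitary monoidal model category of small C*-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all monoidal model structures on the category of small unital $\Cs$-categories whose weak equivalences are the unitary equivalences. There are exactly two: Dell'Ambrogio's, and a variant that differs in its treatment of zero objects. In both, the tensor product is necessarily the maximal one. We also classify the adjoint endofunctors of the underlying $\infty$-category, and deduce that it has only one biclosed monoidal structure up to equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Two $\Cs$-algebras can be tensored in many ways, and the same is true of $\Cs$-categories, their many-object version introduced by Ghez, Lima and Roberts~\cite{GLR} and developed by Mitchener~\cite{Mit}. Likewise, a given class of weak equivalences usually belongs to many model structures. A monoidal homotopy theory of $\Cs$-categories therefore appears to depend on several choices. This article shows that it essentially does not.

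Such a theory was constructed by Dell'Ambrogio~\cite{D}. His main theorem says that the category $\Ccat$ of small unital $\Cs$-categories is a cofibrantly generated simplicial symmetric monoidal model category, with the unitary equivalences as weak equivalences and with the maximal tensor product. The model structure was later localized at the Morita equivalences by Dell'Ambrogio and Tabuada~\cite{DT}. Bunke~\cite{B} extended it to other kinds of $*$-categories and studied the associated $\infty$-categories. The tensor product has been adapted to additive $\Cs$-categories by Antoun and Voigt~\cite{AV}, to non-unital ones by Bunke, Engel and Land~\cite{BEL}, and to $\Cs$-2-categories by Ferrer~\cite{Fe}. These works construct particular structures. To our knowledge, the problem of finding all of them has not been treated.

We begin with some recollections (Section~\ref{sec:rec}) and then turn to tensor products (Section~\ref{sec:mon}), where we prove the following (Theorem~\ref{thm:monoidal}).

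\begin{thm*}
The unit of a biclosed monoidal structure on $\Ccat$ is either the base field $\F$ or the zero algebra. Up to isomorphism there are exactly two such structures with unit $\F$, the maximal tensor product and the free tensor product.
\end{thm*}

The zero algebra does occur as a unit (Example~\ref{ex:zero}). We do not classify the structures with this unit, but we show that none of them respects unitary equivalences. This suffices for our main result, which turns Dell'Ambrogio's existence theorem into a classification. It collects Theorems~\ref{thm:second}, \ref{thm:two} and~\ref{thm:main}.

\begin{thm*}
The category $\Ccat$ has exactly two model structures whose weak equivalences are the unitary equivalences:
\begin{enumerate}
\item the unitary model structure, whose cofibrations are the $*$-functors that are injective on objects;
\item the zero-skeletal model structure, whose cofibrations are the $*$-functors under which each nonzero object has at most one preimage.
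\end{enumerate}
Both are cofibrantly generated and simplicial. Each is a monoidal model category for exactly one biclosed monoidal structure, namely the maximal tensor product.
\end{thm*}

No symmetry and no particular unit are assumed here. One could still hope to find other tensor products by passing to a different model of the same homotopy theory. Section~\ref{sec:infty} rules this out (Theorem~\ref{thm:EW}, Corollary~\ref{cor:auto} and Theorem~\ref{thm:infty}).

\begin{thm*}
Let $\CC_\F$ be the $\infty$-category obtained from $\Ccat$ by inverting the unitary equivalences.
\begin{enumerate}
\item Every right adjoint endofunctor of $\CC_\F$ has the form $\Cs(D,-)$, up to a twist of the scalar multiplication if $\F=\C$.
\item Up to equivalence, the only autoequivalences of $\CC_\F$ are the identity and, if $\F=\C$, complex conjugation.
\item Every biclosed monoidal, braided monoidal or symmetric monoidal structure on $\CC_\F$ is equivalent, as such, to the maximal tensor product.
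\end{enumerate}
\end{thm*}

The main tool is Theorem~\ref{thm:extension}: a symmetric monoidal functor between the unitary groupoids of two additive $\Cs$-categories extends uniquely to a real-linear $*$-functor.

These results have precedents for ordinary categories. Foltz, Lair and Kelly~\cite{FLK} showed that $\mathsf{Cat}$ has exactly two biclosed structures, the cartesian and the ``funny'' one; see also~\cite{W}, and~\cite{GK} for graphs. From them we take the idea of locating the unit through endomorphisms of the identity functor and then comparing with the funny product. In $\mathsf{Cat}$ the unit is terminal and there is no linear structure, so the comparison itself requires different arguments here. Schommer-Pries~\cite{SP} proved that the canonical model structure on $\mathsf{Cat}$ is determined by its weak equivalences, and the first step in the proof of Theorem~\ref{thm:two} is his. As we have seen, the analogous conclusion fails for $\Cs$-categories. Our computation of autoequivalences parallels To\"en's for $(\infty,1)$-categories~\cite{T}.

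Theorem~\ref{thm:extension} is in the spirit of Dye's theorem on unitary groups of factors~\cite{Dye}. Its proof uses Halmos dilations~\cite{Hal}. The idea of recovering isometries and contractions from unitaries and direct sums appears, for finite-dimensional Hilbert spaces, in~\cite{HS,AHK}. Finally, part~(1) above is a theorem of Eilenberg--Watts type. It is different from Pander Maat's~\cite{PM}, which concerns functors between categories of Hilbert modules.

\begin{conventions*}
Throughout, $\F$ is $\R$ or $\C$. Unless stated otherwise, $\Cs$-categories are small and unital, and $*$-functors are unital and $\F$-linear. We write $\otimes$ for $\otimes_{\max}$ and $\ii$ for the imaginary unit. A monoidal structure is \emph{biclosed} if tensoring with any object, on either side, has a right adjoint. Two monoidal structures on a category are \emph{isomorphic} if the identity functor can be made strong monoidal between them. For model categories we follow~\cite{Hov}.
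\end{conventions*}

\section{Recollections on $\Cs$-categories}\label{sec:rec}

\subsection{The unitary model structure}

We use the following results from~\cite{D}. Every $*$-functor is contractive, and a faithful one is isometric. Every $\Cs$-category has a faithful representation on Hilbert spaces. Isomorphic objects are unitarily isomorphic, and the class $\Weq$ of \emph{unitary equivalences} consists of the fully faithful and essentially surjective $*$-functors.

The category $\Ccat$ is complete and cocomplete. It is closed symmetric monoidal for $\otimes$, with unit $\F$. The internal Hom $\Cs(B,C)$ consists of $*$-functors and bounded natural transformations. The algebraic tensor product embeds densely in $A\otimes B$, and $\ob(A\otimes B)=\ob A\times\ob B$.

Let $\Cof$ be the class of $*$-functors that are injective on objects. Let $\Fib$ be the class of $*$-functors $P$ such that every unitary $Px\to y$ lifts to a unitary with source $x$.

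\begin{thm}[\cite{D}]\label{thm:D}
The classes $\Weq$, $\Cof$, $\Fib$ and the product $\otimes$ make $\Ccat$ a cofibrantly generated symmetric monoidal model category. All objects are fibrant and cofibrant, and the trivial fibrations are the fully faithful $*$-functors that are surjective on objects. There is a symmetric monoidal left Quillen functor $\pi\colon\mathsf{sSet}\to\Ccat$. It makes the model structure simplicial, and the mapping spaces are the nerves of the groupoids $\uni\Cs(A,B)$.
\end{thm}

Here $\uni A$ is the groupoid of unitaries of $A$.

Let $\I$ be the $\Cs$-category generated by a unitary $0\to1$; its Hom spaces are one-dimensional. Let $\one$ be the universal $\Cs$-category on a contraction $0\to 1$. Then $*$-functors from $\F$, $\I$ and $\one$ to $C$ correspond to objects, unitaries and contractions of $C$, respectively.

An object $x$ is \emph{zero} if $1_x=0$. For a set $S$, let $\zero[S]$ be the $\Cs$-category with object set $S$ and all objects zero. For a singleton this is the final $\Cs$-category $\zero$. The functor $\zero[-]$ is right adjoint to $\ob$, so $\ob$ preserves colimits. We shall often use the following evident fact.

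\begin{lemma}\label{lem:ff}
Let $P\colon X\to Y$ be a fully faithful $*$-functor. The lifts of a $*$-functor $V\colon B\to Y$ along $P$ correspond bijectively to the lifts of $\ob V$ along $\ob P$.\qed
\end{lemma}

\subsection{Direct sums}

A \emph{direct sum} $x\oplus y$ comes with isometries $\iota_1,\iota_2$ from $x$ and $y$ such that $\iota_1\iota_1^*+\iota_2\iota_2^*=1$. We call $C$ \emph{additive} if it has a zero object and direct sums. A choice of sums then defines a $*$-functor $\oplus\colon C\times C\to C$. Every $C$ has a fully faithful embedding $e_C\colon C\to C_\oplus$ into its \emph{additive hull}, whose objects are finite lists and whose arrows are matrices~\cite{DT}. This embedding is natural in $C$.

\begin{lemma}[Halmos dilation]\label{lem:halmos}
If $C$ is additive and $a\colon x\to y$ is a contraction, then
\[
u_a=\begin{pmatrix} a&(1-aa^*)^{1/2}\\ (1-a^*a)^{1/2}&-a^*\end{pmatrix}\colon x\oplus y\longrightarrow y\oplus x
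\]
is unitary and $a=\iota_1^*u_a\iota_1$. Hence $C$ is generated, under composition, adjoints and real scalar multiples, by its unitaries and the arrows $1_x\oplus0\colon x\oplus0\to x\oplus y$.
\end{lemma}

\begin{proof}
Unitarity follows from $a(1-a^*a)^{1/2}=(1-aa^*)^{1/2}a$. The inclusion $\iota_1$ is the composite of the unitary $x\cong x\oplus 0$ with $1_x\oplus0$.
\end{proof}

\section{Biclosed monoidal structures}\label{sec:mon}

\subsection{The free tensor product}

\begin{definition}
The \emph{free tensor product} $A*B$ is the pushout in $\Ccat$ of
\[
\coprod_{y\in\ob B}A\longleftarrow\coprod_{(x,y)\in\ob A\times\ob B}\F\longrightarrow\coprod_{x\in\ob A}B .
\]
We denote by $\{B,C\}$ the $\Cs$-category whose objects are the $*$-functors $B\to C$ and whose arrows $F\to G$ are all bounded families $(\alpha_y\colon Fy\to Gy)_{y}$, natural or not.
\end{definition}

A $*$-functor $H\colon A*B\to C$ consists of $*$-functors $H(-,y)\colon A\to C$ and $H(x,-)\colon B\to C$ that agree on objects. Since $\|H(a,y)\|\le\|a\|$, we get
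\[
\Hom(A,\{B,C\})\cong\Hom(A*B,C)\cong\Hom(B,\{A,C\}).
\]
Similarly, every bracketing of an iterated free tensor product is universal for maps that are $*$-functors in each variable separately. Thus $*$ is a closed symmetric monoidal structure with unit $\F$. On unital $\Cs$-algebras it is the full unital free product.

\begin{thm}\label{thm:monoidal}
Let $\boxtimes$ be a biclosed monoidal structure on $\Ccat$. Its unit is isomorphic to $\F$ or to $\zero$. In the first case $\boxtimes$ is isomorphic to exactly one of $\otimes$ and $*$, and the isomorphism carries any braiding of $\boxtimes$ to the standard symmetry.
\end{thm}

The proof occupies the next three subsections.

\subsection{The unit object}

\begin{lemma}\label{lem:center}
The identity functor of $\Ccat$ has no natural endomorphism other than the identity.
\end{lemma}

\begin{proof}
Let $\eta$ be one. Since $\eta_\F=\id$, each $\eta_C$ fixes all objects. Then $\eta_\I$ multiplies the generating unitary by a scalar, which is $1$ by naturality along $\I\to\F$. So each $\eta_C$ fixes all unitaries. If $C$ is additive, then $\eta_{C\times C}=\eta_C\times\eta_C$ fixes the arrows $(1_x,0)$. By naturality along $\oplus$, the functor $\eta_C$ fixes the arrows $1_x\oplus0$, and $\eta_C=\id$ by Lemma~\ref{lem:halmos}. The general case follows by naturality along $e_C$.
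\end{proof}

\begin{prop}\label{prop:unit}
The unit $E$ of a biclosed monoidal structure $\boxtimes$ on $\Ccat$ is isomorphic to $\F$ or to $\zero$.
\end{prop}

\begin{proof}
An endomorphism $f$ of $E$ induces a natural endomorphism of $A\cong E\boxtimes A$ whose component at $E$ is $f$. By Lemma~\ref{lem:center}, the only endomorphism of $E$ is the identity.

In particular, conjugation by any family of unitaries $u_x\in E(x,x)$ is trivial. Taking signs, we see that $E(x,y)=0$ for $x\neq y$. So $E$ is the coproduct of the algebras $M=E(x,x)$, and none of these has a nontrivial unital endomorphism.

All unitaries of such an $M$ are central. Differentiating $\exp(tk)$, we see that all skew-adjoint $k$ are central. If $a,b$ are self-adjoint, then $k=[a,b]$ and $[a^2,b]=2ak$ are skew-adjoint, hence central. Thus $0=[ak,b]=k^2=-k^*k$, and $M$ is commutative. If $\F=\R$, the involution is now an automorphism, hence trivial. In both cases, a nonzero $M$ therefore has a character $\chi\colon M\to\F$. The endomorphism $a\mapsto\chi(a)1$ is the identity, so $M=\F$.

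Thus $E$ is a coproduct of copies of $\F$ and $\zero$. Two copies of the same kind could be exchanged, and $\F\sqcup\zero$ can be mapped onto its zero object. Finally $E\ne\emptyset$, since $\emptyset\boxtimes A=\emptyset$ for all $A$.
\end{proof}

\begin{example}\label{ex:zero}
Let $A\odot B\subseteq A\times B$ have all objects, and those arrows $(a,b)\colon(x,y)\to(x',y')$ for which $a=0$ unless $y=y'$, and $b=0$ unless $x=x'$. The constraints of $\times$ restrict to a symmetric monoidal structure $\odot$ with unit $\zero$. It is closed. The objects of the internal Hom from $B$ to $C$ are the possibly non-unital $*$-functors $G\colon B\to C$. Its arrows are the bounded families $\alpha_y\colon Gy\to G'y$ with $\alpha_yG(1_y)=0=G'(1_y)\alpha_y$, and the identity of $G$ is $(1-G(1_y))_y$. The adjunction sends $H\colon A\odot B\to C$ to the functors $G_x(b)=H(0,b)$ and the families $\alpha(a)_y=H(a,0)$.
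\end{example}

\subsection{Comparison with the free tensor product}

From now until the end of the proof of Theorem~\ref{thm:monoidal}, $\boxtimes$ is biclosed with unit $\F$. We write
\[
\Hom(A,[B,C])\cong\Hom(A\boxtimes B,C)\cong\Hom(B,\langle A,C\rangle).
\]
Reversing $\boxtimes$ exchanges the two internal Homs, so whatever we prove for one holds for the other.

Objects $y\in\ob B$ and $x\in\ob A$ give \emph{coordinate functors} $A\cong A\boxtimes\F\to A\boxtimes B$ and $B\cong\F\boxtimes B\to A\boxtimes B$. Together they define a natural $*$-functor $\kappa\colon A*B\to A\boxtimes B$. By the Yoneda lemma, restriction along $\kappa$ is induced by natural $*$-functors
\[
[B,C]\longrightarrow\{B,C\},\qquad \langle A,C\rangle\longrightarrow\{A,C\}.
\]
These are bijective on objects, because $\kappa$ is invertible when one factor is $\F$.

\begin{lemma}\label{lem:faithful}
These two $*$-functors are faithful.
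\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism of $\one$ that changes the sign of the generator. The coequalizer of $\id$ and $\sigma$ is the $*$-functor $q\colon\one\to\F\sqcup\F$ that kills the generator. The inclusion of objects $V\colon\F\sqcup\F\to\one$ satisfies $qV=\id$ and $\sigma V=V$. Now $\langle-,C\rangle$ turns colimits into limits. Hence $\langle q,C\rangle$ identifies $\langle\F\sqcup\F,C\rangle$ with the subcategory $Z\subseteq\langle\one,C\rangle$ fixed by the order-two automorphism $\tau=\langle\sigma,C\rangle$. Moreover $r=\langle V,C\rangle$ is a retraction onto $Z$ with $r\tau=r$.

We claim that $Z$ is full. Let $\beta$ be an arrow between objects of $Z$, and put $n=\beta-r(\beta)$. The element $n^*n+\tau(n^*n)$ lies in $Z$ and is killed by $r$, so it is zero. Both summands are positive, so $n=0$. This proves the claim.

Now let $\alpha\colon\one\to[B,C]$ be a contraction whose image in $\{B,C\}$ is zero. Its transpose $B\to\langle\one,C\rangle$ sends $y$ to the object given by the arrow $\alpha_y=0$, and this object lies in $Z$. By the claim, the transpose factors through $Z$. Transposing back, $\alpha$ factors through $q$, which means that $\alpha=0$.
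\end{proof}

We may thus regard $[B,C]\subseteq\{B,C\}$ and $\langle A,C\rangle\subseteq\{A,C\}$ as sub-$\Cs$-categories containing all objects. In particular $\kappa$ is an epimorphism. Call $H\colon A*B\to C$ \emph{admissible} if it factors through $\kappa$. This holds if and only if the transpose $A\to\{B,C\}$ lands in $[B,C]$, and if and only if the transpose $B\to\{A,C\}$ lands in $\langle A,C\rangle$.

\begin{lemma}\label{lem:reflect}
The $*$-functor $\kappa$ is bijective on objects. If $P\colon C\to C'$ is fully faithful and $PH$ is admissible, then $H$ is admissible.
\end{lemma}

\begin{proof}
All arrows of $\{B,\zero[S]\}$ are zero, so it equals $[B,\zero[S]]$. Hence $\kappa$ induces a bijection on maps into $\zero[S]$ for every set $S$, and $\ob\kappa$ is bijective. Suppose $PH=K\kappa$. Lemma~\ref{lem:ff} gives a lift $K'$ of $K$ with object map $(\ob H)(\ob\kappa)^{-1}$, and also shows that $K'\kappa=H$.
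\end{proof}

\begin{lemma}\label{lem:natural}
We have $\Cs(B,C)\subseteq[B,C]$ and $\Cs(A,C)\subseteq\langle A,C\rangle$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reflect} we may assume that $C$ is additive. Then so is $\Cs(B,C)$, with pointwise sums, and it suffices to treat the generators of Lemma~\ref{lem:halmos}.

Let $w$ be the tautological unitary transformation between the two inclusions $B\to B\otimes\I$. The fully faithful projection $B\otimes\I\to B$ sends $w$ to an identity, so $w$ lies in $[B,B\otimes\I]$ by Lemma~\ref{lem:reflect}. Every unitary of $\Cs(B,C)$ is the image of $w$ under some $*$-functor $B\otimes\I\to C$, and therefore lies in $[B,C]$. The arrow $1_F\oplus0$ is the image under $[B,\oplus]$ of the arrow $(1_F,0)$ of $[B,C]\times[B,C]=[B,C\times C]$.
\end{proof}

\subsection{A dichotomy for squares}

A \emph{square} $(f,g;a,a')$ in $C$ consists of contractions
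\[
f\colon x\to x',\quad g\colon y\to y',\quad a\colon x\to y,\quad a'\colon x'\to y'.
\]
It need not commute. It is the same thing as a $*$-functor $\one*\one\to C$, where the first variable gives $a,a'$ and the second gives $f,g$. Thus
\begin{equation}\label{eq:square}
(f,g;a,a')\text{ is admissible}\iff(a,a')\in[\one,C](f,g)\iff(f,g)\in\langle\one,C\rangle(a,a').
\end{equation}
By Lemma~\ref{lem:natural}, this holds whenever $ga=a'f$ and $g^*a'=af^*$. Let $\Gamma$ be the square $(1,0;1,0)$ in $\F$.

\begin{lemma}\label{lem:corner}
If some admissible square has $ga\ne a'f$, then $\Gamma$ is admissible.
\end{lemma}

\begin{proof}
After applying a faithful representation, we may assume that $C$ is a small full additive category of Hilbert spaces containing the space $\F$. Put
\[
b=a\oplus a',\qquad s=\begin{pmatrix}0&f^*\\ f&0\end{pmatrix},\qquad t=\begin{pmatrix}0&g^*\\ g&0\end{pmatrix}.
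\]
The inclusions of $a$ and $a'$ into $b$ are arrows of $\Cs(\one,C)\subseteq\langle\one,C\rangle$. Hence $(s,t)=\iota_2(f,g)\iota_1^*+\iota_1(f,g)^*\iota_2^*$ is a self-adjoint endomorphism of $b$ in $\langle\one,C\rangle$. By hypothesis $tb\neq bs$.

Let $E_s,E_t$ be the spectral measures. There are disjoint compact sets $K,K'\subset\R$ with $E_t(K')\,b\,E_s(K)\ne0$. Indeed, otherwise this product would vanish for all disjoint Borel sets, by regularity. We would get $E_t(\Delta)b=E_t(\Delta)bE_s(\Delta)=bE_s(\Delta)$ for every Borel set $\Delta$, and so $tb=bs$.

Choose unit vectors $\xi$ and $\eta$ in the ranges of $E_s(K)$ and $E_t(K')$, viewed as arrows out of $\F$, with $\lambda:=\eta^*b\xi\ne0$. Choose a continuous $h\colon\R\to[0,1]$ equal to $1$ on $K$ and to $0$ on $K'$. Then $h(s)\xi=\xi$ and $h(t)\eta=0$. By functional calculus, $(h(s),h(t))$ is an endomorphism of $b$ in $\langle\one,C\rangle$. By~\eqref{eq:square}, the middle arrow of
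\[
(\F\xrightarrow{1}\F)\xrightarrow{\ (\xi,\xi)\ }h(s)\xrightarrow{\ (b,b)\ }h(t)\xrightarrow{\ (\eta^*,0)\ }(\F\xrightarrow{0}\F)
\]
lies in $[\one,C]$. So do the outer two, being natural transformations. The composite is $(\lambda,0)$. Dividing by $\lambda$ and applying Lemma~\ref{lem:reflect} to $\F\subseteq C$, we see that $\Gamma$ is admissible.
\end{proof}

\begin{lemma}\label{lem:all}
If $\Gamma$ is admissible, then so is every square.
\end{lemma}

\begin{proof}
Write $0_{x,y}$ for the zero arrow $x\to y$. Any pair of arrows defines a natural transformation between two objects of this form. The image of $\Gamma$ under $x\colon\F\to C$ gives an arrow $(1_x,0)\colon1_x\to0_{x,x}$ of $[\one,C]$. Composing it with $(a,0)\colon0_{x,x}\to0_{y,y'}$ shows that $(1_x,0;a,0)$ is admissible. By~\eqref{eq:square}, the arrow $(1_x,0)\colon a\to0_{x,y'}$ lies in $\langle\one,C\rangle$. Composing it with $(f,0)\colon0_{x,y'}\to0_{x',y'}$ shows that $(f,0;a,0)$ is admissible.

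Taking adjoints in $[\one,C]$ and in $\langle\one,C\rangle$, we find that all squares of the forms $(0,g;a,0)$, $(f,0;0,a')$ and $(0,g;0,a')$ are admissible too. Addition in $\langle\one,C\rangle$ now gives $(f,g;a,0)$ and $(f,g;0,a')$. Addition in $[\one,C]$ then gives $(f,g;a,a')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monoidal}]
The first claim is Proposition~\ref{prop:unit}, so let the unit be $\F$. Suppose that some $[B,C]$ contains a contraction $\alpha\colon F\to G$ that is not natural. Restricting along a suitable contraction $b\colon y\to y'$ of $B$ gives an admissible square $(Fb,Gb;\alpha_y,\alpha_{y'})$ that does not commute. By Lemmas~\ref{lem:corner} and~\ref{lem:all}, $\langle\one,C\rangle=\{\one,C\}$ for all $C$. Then every $*$-functor out of $\one*B$ is admissible, so $[B,C]=\{B,C\}$ for all $B$ and $C$. If there is no such $\alpha$, then $[B,C]=\Cs(B,C)$ for all $B$ and $C$, by Lemma~\ref{lem:natural}.

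Accordingly, we get a natural isomorphism from $A\boxtimes B$ to $A*B$ or to $A\otimes B$ that commutes with the coordinate functors. In particular it respects the unit constraints. The map $\kappa$ is epic and bijective on objects, and $-\boxtimes C$ preserves colimits. So the coordinate functors from $A$, $B$ and $C$ into $(A\boxtimes B)\boxtimes C$ are jointly epic. Any associator commutes with these functors, by naturality and coherence for the unit, and is thereby determined. The same holds for a braiding.

It remains to distinguish $*$ from $\otimes$. Four unitaries forming a square need not commute, so the loop around the generating square of $\I*\I$ is not an identity. The projection $\I*\I\to\F*\F=\F$ sends this loop to $1$, and so is not faithful. On the other hand, $\I\otimes\I\to\F$ is a unitary equivalence.
\end{proof}

\begin{cor}\label{cor:max}
Up to isomorphism, $\otimes$ is the only biclosed monoidal structure on $\Ccat$ that preserves unitary equivalences in each variable.
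\end{cor}

\begin{proof}
The product $\otimes$ preserves them by Theorem~\ref{thm:D}, and we have just seen that $*$ does not. If the unit of $\boxtimes$ is $\zero$, then $\F\boxtimes-$ sends the unitary equivalence $\zero\sqcup\zero\to\zero$ to $\F\sqcup\F\to\F$, which is not full.
\end{proof}

\section{The two model structures}\label{sec:model}

\subsection{The zero-skeletal model structure}

\begin{definition}
Let $\Cof_0$ be the class of $*$-functors $F$ such that $Fx$ is a zero object whenever $Fx=Fy$ with $x\ne y$. Let $\Fib_0$ be the class of those $P\in\Fib$ that are injective on the zero objects of their source.
\end{definition}

The extra condition defining $\Fib_0$ is the right lifting property with respect to the codiagonal $\nabla\colon\zero\sqcup\zero\to\zero$. Note that $\nabla$ lies in $\Cof_0\cap\Weq$ but not in $\Cof$.

\begin{thm}[The zero-skeletal model structure]\label{thm:second}
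The classes $\Weq$, $\Cof_0$ and $\Fib_0$ form a cofibrantly generated simplicial model structure on $\Ccat$, which is symmetric monoidal for $\otimes$. Its fibrant objects are the $\Cs$-categories with at most one zero object.
\end{thm}

\begin{proof}
Since $*$-functors preserve zero objects, $\Cof_0$ is closed under composition and retracts. The class $\Fib_0$ is closed under retracts because it is defined by lifting properties. The axioms concerning only $\Weq$ hold by Theorem~\ref{thm:D}.

\emph{Factorization.} Any $P\colon X\to Y$ factors functorially as $X\xrightarrow{c}\bar X\xrightarrow{\bar P}Y$, where $\bar X$ is obtained by identifying zero objects of $X$ that have the same image. The Hom spaces are unchanged, so $c\in\Cof_0\cap\Weq$. If $P\in\Fib$ then $\bar P\in\Fib_0$. Applying this to the second map in each of the two factorizations of the unitary model structure gives the required factorizations.

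\emph{Lifting.} Let $F\colon A\to B$ be in $\Cof_0$ and $P\colon X\to Y$ in $\Fib_0$, and let $PU=VF$.

Suppose that $P\in\Weq$. Then $P$ is fully faithful and surjective on objects, and each zero object of $Y$ has exactly one preimage. So the rule $Fx\mapsto Ux$ is well defined, and it extends to a lift of $\ob V$. Lemma~\ref{lem:ff} gives the diagonal filler.

Suppose instead that $F\in\Weq$. Then $F$ identifies only zero objects, so $F=\bar Fc$ with $\bar F\in\Cof\cap\Weq$. Since $P$ is injective on zero objects, $U$ factors through $c$. The filler now exists by Theorem~\ref{thm:D}.

\emph{Cofibrant generation.} Add $\nabla$ to both generating sets of the unitary model structure. Its domain is small: an identity has norm $0$ or $1$, so an object of a filtered colimit is zero only if it is zero at some stage.

\emph{Compatibility with $\otimes$.} Let $F\colon A\to B$ and $G\colon A'\to B'$ be in $\Cof_0$, and let $F\mathbin{\Box}G$ be their pushout product. The fiber of $\ob(F\mathbin{\Box}G)$ over $(b,b')$ is the pushout of the sets
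\[
F^{-1}(b)\longleftarrow F^{-1}(b)\times G^{-1}(b')\longrightarrow G^{-1}(b').
\]
If $(b,b')$ is nonzero, then so are $b$ and $b'$, and this pushout has at most one element. Hence $F\mathbin{\Box}G\in\Cof_0$. If moreover $F\in\Weq$, then $F\otimes A'$ is a trivial cofibration, and so is its pushout along $A\otimes G$. Since $F\otimes B'\in\Weq$, two-out-of-three gives $F\mathbin{\Box}G\in\Weq$. The unit $\F$ is cofibrant.

\emph{Simplicial structure.} As $\Cof\subseteq\Cof_0$, the symmetric monoidal functor $\pi$ of Theorem~\ref{thm:D} is still left Quillen. So the action $A\otimes\pi K$ makes the new model structure simplicial.

The description of the fibrant objects is immediate from the definition.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:two}
The unitary and the zero-skeletal model structures are the only model structures on $\Ccat$ with weak equivalences $\Weq$.
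\end{thm}

\begin{proof}
Let $(\Weq,\Cof',\Fib')$ be a model structure.

\emph{Step 1: $\Cof\subseteq\Cof'$ and $\Fib'\subseteq\Fib$.} A cofibrant replacement of $\F$ is nonempty, so it has $\F$ as a retract. Thus $\F$ is cofibrant, and every map in $\Fib'\cap\Weq$ is surjective on objects. Hence $\Fib'\cap\Weq\subseteq\Fib\cap\Weq$. Both inclusions follow by lifting properties.

\emph{Step 2: $\Cof'\subseteq\Cof_0$.} Suppose that $F\colon A\to B$ lies in $\Cof'$, that $x\neq y$, and that $b=Fx=Fy$ is nonzero. Working in the given model structure, choose a fibrant replacement $r\colon B\to X$ and a path object
\[
X\xrightarrow{\ s\ }X'\xrightarrow{\ (p_0,p_1)\ }X\times X .
\]
Here $s\in\Weq$, $(p_0,p_1)\in\Fib'$ and $p_0\in\Fib'\cap\Weq$. The object $c=rb$ is nonzero. By Step~1, the unitary $(1_c,-1_c)$ lifts to a unitary $u\colon sc\to z$. We have $z\ne sc$. Otherwise $u=s(v)$ for some $v$, since $s$ is full, and we would get $1_c=v=-1_c$.

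So $sc$ and $z$ are distinct objects over $c$. By Lemma~\ref{lem:ff}, there is a $U\colon A\to X'$ with $p_0U=rF$, $Ux=sc$ and $Uy=z$. This $U$ does not factor through $F$, contradicting the lifting axiom.

\emph{Step 3: if $\Cof'\ne\Cof$, then $\Cof_0\subseteq\Cof'$.} Choose $F\colon A\to B$ in $\Cof'$ and $x\ne y$ with $Fx=Fy$. Let $P\colon X\to Y$ be in $\Fib'\cap\Weq$, and let $z,z'$ be zero objects with $Pz=Pz'$. Let $U\colon A\to X$ send $x$ to $z$ and all other objects to $z'$. Let $V\colon B\to Y$ be constant at $Pz$. Then $PU=VF$, and the existence of a filler forces $z=z'$. Hence $\Fib'\cap\Weq\subseteq\Fib_0\cap\Weq$, and so $\Cof_0\subseteq\Cof'$.

Thus $\Cof'$ is $\Cof$ or $\Cof_0$, and this determines the model structure.
\end{proof}

\begin{thm}\label{thm:main}
Up to isomorphism of the monoidal structure, there are exactly two monoidal model structures on $\Ccat$ with weak equivalences $\Weq$. They are the unitary and the zero-skeletal model structures, each with the maximal tensor product. The first is the only one in which every object is fibrant.
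\end{thm}

\begin{proof}
Existence is given by Theorems~\ref{thm:D} and~\ref{thm:second}. Conversely, the underlying model structure is one of these two, by Theorem~\ref{thm:two}. In both, all objects are cofibrant. By Ken Brown's lemma the tensor product preserves weak equivalences in each variable, and Corollary~\ref{cor:max} applies.
\end{proof}

\section{The underlying homotopy theory}\label{sec:infty}

Let $\CC_\F$ be the $(2,1)$-category of $\Cs$-categories over $\F$, with mapping groupoids $\Map(A,B)=\uni\Cs(A,B)$. The unitary model structure is simplicial with all objects fibrant and cofibrant, so $\CC_\F$ is its underlying $\infty$-category~\cite[\S1.3.4]{HA}. Functors between $(2,1)$-categories are understood in the $\infty$-categorical sense, that is, as pseudofunctors. We write $\Nat(R,S)$ for the groupoid of pseudonatural transformations and modifications. Products in $\Ccat$ are also products in $\CC_\F$, and $\otimes$ makes $\CC_\F$ closed symmetric monoidal.

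A monoidal structure on $\CC_\F$ need not a priori come from one on $\Ccat$, so Section~\ref{sec:mon} does not apply. Instead we show that a right adjoint is almost determined by its effect on unitaries.

\subsection{Unitaries and direct sums}

In this subsection $\Cs$-categories and $*$-functors are real. A $*$-functor $G$ between additive $\Cs$-categories is symmetric monoidal for $\oplus$, with the \emph{canonical} structure $(G\iota_1,G\iota_2)\colon Gx\oplus Gy\to G(x\oplus y)$.

\begin{thm}\label{thm:extension}
Let $A$ and $B$ be additive real $\Cs$-categories.
\begin{enumerate}
\item[(a)] Every strong symmetric monoidal functor $(\Phi,\mu)\colon(\uni A,\oplus)\to(\uni B,\oplus)$ extends to a unique $*$-functor $A\to B$ with canonical structure $\mu$.
\item[(b)] Let $G,G'\colon A\to B$ be $*$-functors. Every monoidal natural transformation $\uni G\to\uni G'$ is natural with respect to all arrows of $A$.
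\end{enumerate}
\end{thm}

\begin{proof}
A monoidal transformation is natural for the inclusions $\iota_1$. So (b) and the uniqueness in (a) follow from Lemma~\ref{lem:halmos}. We construct the extension in four steps.

\emph{Step 1: isometries.} Call an isometry $i\colon x\to z$ \emph{complemented} if there is an $i'\colon x'\to z$ such that $(i,i')\colon x\oplus x'\to z$ is unitary. In this case put
\[
\Phi(i):=\Phi\big((i,i')\big)\,\mu_{x,x'}\,\iota_1 .
\]
Two complements differ by a unitary, so this is well defined by the naturality of $\mu$. By the unit axiom, it agrees with the given $\Phi$ on unitaries. If $j$ has complement $j'$, then $ji$ has complement $(ji',j')$, and the associativity axiom with naturality gives $\Phi(ji)=\Phi(j)\Phi(i)$. The symmetry axiom gives $\Phi(i')=\Phi((i,i'))\,\mu_{x,x'}\,\iota_2$. Hence $\mu=(\Phi(\iota_1),\Phi(\iota_2))$, and
\begin{equation}\label{eq:sum}
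\Phi(i)^*\Phi(i)=1,\qquad \Phi(i')^*\Phi(i)=0,\qquad\Phi(i)\Phi(i)^*+\Phi(i')\Phi(i')^*=1 .
\end{equation}

\emph{Step 2: strict contractions.} Let $a\colon x\to y$ have $\|a\|<1$. By Lemma~\ref{lem:halmos} we can write $a=j^*i$ with complemented isometries $i\colon x\to z$ and $j\colon y\to z$. Put
\[
\Psi(a):=\Phi(j)^*\Phi(i).
\]
Let $i_1,j_1$, with target $z_1$, be another choice. The rows $T=(i,j)$ and $T_1=(i_1,j_1)$ satisfy
\[
T^*T=T_1^*T_1=N:=\begin{pmatrix}1&a^*\\ a&1\end{pmatrix},
\]
and $N$ is invertible because $\|a\|<1$. Let $v=T_1N^{-1}T^*\colon z\to z_1$. Then $vT=T_1$, and $v^*v=TN^{-1}T^*$ is a projection with $v^*vT=T$. So the unitary $u_v\colon z\oplus z_1\to z_1\oplus z$ satisfies $u_v\iota_1T=\iota_1T_1$. By Step~1,
\[
\Phi(u_v\iota_1)\Phi(i)=\Phi(\iota_1)\Phi(i_1),\qquad \Phi(u_v\iota_1)\Phi(j)=\Phi(\iota_1)\Phi(j_1).
\]
The left-hand factors are isometries, so $\Phi(j)^*\Phi(i)=\Phi(j_1)^*\Phi(i_1)$. Thus $\Psi$ is well defined. We have $\|\Psi(a)\|\le1$, $\Psi(a^*)=\Psi(a)^*$ and $\Psi(0)=0$. Also $\Psi(ak)=\Psi(a)\Phi(k)$ for every complemented isometry $k$.

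\emph{Step 3: multiplicativity.} Let $a=j^*i\colon x\to y$ and $b=l^*k\colon y\to w$ be written as in Step~2. Let $j'$ and $k'$, with sources $y'$ and $y''$, be complements of $j$ and $k$. With $\epsilon_1,\epsilon_2,\epsilon_3$ the inclusions into $y\oplus y'\oplus y''$, put
\[
n=\epsilon_1j^*+\epsilon_2j'^*,\qquad m=\epsilon_1k^*+\epsilon_3k'^* .
\]
These are complemented isometries with $m^*n=kj^*$, so $ba=(ml)^*(ni)$. By~\eqref{eq:sum},
\[
\Phi(n)=\Phi(\epsilon_1)\Phi(j)^*+\Phi(\epsilon_2)\Phi(j')^*,\qquad
\Phi(m)=\Phi(\epsilon_1)\Phi(k)^*+\Phi(\epsilon_3)\Phi(k')^* .
\]
Since $\Phi(\epsilon_p)^*\Phi(\epsilon_q)=\Psi(0)=0$ for $p\ne q$, we get $\Phi(m)^*\Phi(n)=\Phi(k)\Phi(j)^*$. Therefore $\Psi(ba)=\Psi(b)\Psi(a)$.

\emph{Step 4: linearity.} Let $a,b\colon x\to y$ satisfy $\|a\|+\|b\|<1$. Choose $c,s>0$ with $c^2+s^2=1$, $\|a\|<c^2$ and $\|b\|<s^2$. The row $d=(a/c,b/s)\colon x\oplus x\to y$ has norm less than $1$. The isometry $h=c\iota_1+s\iota_2$ has complement $s\iota_1-c\iota_2$, and $dh=a+b$. By~\eqref{eq:sum},
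\begin{equation}\label{eq:h}
\Phi(h)=\Phi(\iota_1)\Psi(c1_x)+\Phi(\iota_2)\Psi(s1_x).
\end{equation}
Hence
\[
\Psi(a+b)=\Psi(d)\Phi(h)=\Psi(a/c)\Psi(c1_x)+\Psi(b/s)\Psi(s1_x)=\Psi(a)+\Psi(b).
\]
For an arbitrary arrow $a$, it follows that $G(a):=p\,\Psi(a/p)$ does not depend on the integer $p>\|a\|$. The map $G$ is additive and multiplicative and preserves adjoints. It is bounded on the open unit ball, hence continuous and real-linear. By~\eqref{eq:h},
\[
1=\Phi(h)^*\Phi(h)=\Psi(c^21_x)+\Psi(s^21_x)=G(1_x).
\]
So $G$ is a $*$-functor. Finally $G(k)=G(1)\Phi(k)=\Phi(k)$ for every complemented isometry $k$. Thus $G$ extends $\Phi$ and has canonical structure $\mu$.
\end{proof}

\begin{lemma}\label{lem:monoid}
Let $\boxplus$ be a symmetric monoidal structure on a real $\Cs$-category $A$, with unitary constraints. Suppose that $\boxplus\colon A\times A\to A$ is a $*$-functor on the product $\Cs$-category and that the unit is a zero object. Then $\boxplus$ is a direct sum with its usual constraints. Any strong monoidal structure on a $*$-functor between two such categories is the canonical one.
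\end{lemma}

\begin{proof}
The arrows $x\cong x\boxplus0\xrightarrow{1\boxplus0}x\boxplus y$ and $y\cong0\boxplus y\xrightarrow{0\boxplus1}x\boxplus y$ are isometries. Their range projections $1_x\boxplus0$ and $0\boxplus1_y$ add up to $1$. By naturality and coherence for the unit, the constraints of $\boxplus$ and the structure maps of a monoidal $*$-functor are compatible with these inclusions. This determines them.
\end{proof}

Call a functor $\CC_\F\to\CC_\R$ \emph{tame} if it preserves finite products and fully faithful $*$-functors. For example, $\Cs(D,-)$ is tame after restriction of scalars.

\begin{prop}\label{prop:tame}
If $R$ and $S$ are tame, then $\Nat(R,S)\to\Nat(\uni R,\uni S)$ is an equivalence of groupoids.
\end{prop}

\begin{proof}
An additive $C$ is a commutative monoid in $\CC_\F$ under $\oplus$, and $*$-functors between additive categories are monoid maps. The functors $R$, $S$ and $\uni$ preserve finite products. So they induce functors on commutative monoids, and transformations and modifications between them do likewise. By Lemma~\ref{lem:monoid}, the monoid structures so obtained on $RC$ and $SC$ are direct sums, and the induced monoid maps carry their canonical structures.

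Let $\varphi\colon\uni R\to\uni S$ be a transformation. For additive $C$, the component $\varphi_C$ is thus symmetric monoidal. By Theorem~\ref{thm:extension}(a) it extends to a $*$-functor $\psi_C\colon RC\to SC$. For a $*$-functor $G\colon C\to C'$ between additive categories, the 2-cell $\varphi_G\colon S(G)\varphi_C\cong\varphi_{C'}R(G)$ is monoidal. By Theorem~\ref{thm:extension}(b) it is natural for all arrows.

Now let $C$ be arbitrary and $e=e_C$. Since $S(e)$ is fully faithful, there is a unique $*$-functor $\theta_C\colon RC\to SC$ that equals $\varphi_C$ on objects and makes $\varphi_e$ a natural isomorphism $S(e)\theta_C\cong\psi_{C_\oplus}R(e)$. It extends $\varphi_C$. For $G\colon C\to C'$ we have $e_{C'}G=G_\oplus e_C$. So the image of $\varphi_G$ under the faithful functor $S(e_{C'})$ is a pasting of $\varphi_{e_C}$, $\varphi_{G_\oplus}$, $\varphi_{e_{C'}}^{-1}$ and structure cells of $R$ and $S$. Hence $\varphi_G\colon S(G)\theta_C\cong\theta_{C'}R(G)$ is natural for all arrows. The coherence axioms are equations between components of these cells, so they still hold. Thus $\theta\colon R\to S$ is a transformation with $\uni\theta=\varphi$.

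Finally, let $m\colon\uni\theta\to\uni\theta'$ be a modification. For additive $C$, the component $m_C$ is monoidal, hence natural for all arrows. For general $C$ the same follows by applying the faithful functor $S(e_C)$. So $m$ comes from a unique modification $\theta\to\theta'$.
\end{proof}

\subsection{Adjoint endofunctors}

\begin{prop}\label{prop:right}
Every right adjoint $R\colon\CC_\F\to\CC_\F$ preserves fully faithful $*$-functors, and so is tame after restriction of scalars.
\end{prop}

\begin{proof}
Let $L$ be the left adjoint and let $e\colon C\to C'$ be fully faithful. For each $A$, the functor $\Map(LA,C)\to\Map(LA,C')$ is fully faithful, hence so is $\Map(A,RC)\to\Map(A,RC')$. Taking $A=\F$, we see that $R(e)$ is fully faithful on unitaries. Taking $A=\one$, we see that a contraction killed by $R(e)$ is isomorphic to a zero arrow. So $R(e)$ is faithful.

For fullness, let $a\colon R(e)X\to R(e)Y$ be a contraction. For $t\in[0,1]$, let $G_t\colon L\one\to C'$ be adjoint to $ta\colon\one\to RC'$. Fix an object $z$ of $L\one$. We claim that the isomorphism class of $G_tz$ does not depend on $t$. As $[0,1]$ is connected, it suffices to show that $t_n\to t$ implies $G_{t_n}z\cong G_tz$ for large $n$.

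Let $P=\prod_{n\geq0}C'$. Let $q\colon P\to Q$ be the quotient by the closed ideal of sequences of arrows that tend to zero in norm; the objects are unchanged. Up to unitary isomorphism, $q$ factors through each tail $\prod_{n\ge N}C'$: fill the first $N$ places with a fixed object and zero arrows. Since $R$ preserves products, every arrow $b$ of $RP$ with components $b_n$ in $RC'$ therefore satisfies
\[
\|R(q)b\|\le\limsup_n\|b_n\| .
\]
So the parallel arrows $(t_na)_n$ and $(ta)_n$ of $RP\simeq\prod_nRC'$ have the same image in $RQ$. By adjunction, $q\circ(G_{t_n})_n\cong q\circ(G_t)_n$. Evaluating at $z$, we get arrows $u_n\colon G_{t_n}z\to G_tz$ with $\|u_n^*u_n-1\|\to0$ and $\|u_nu_n^*-1\|\to0$. These are invertible for large $n$, which proves the claim.

The arrow $0a$ comes from $RC$, so $G_0$ factors through $e$ up to unitary isomorphism. By the claim, $G_1$ takes its values in the essential image of $e$, so it also factors in this way. By adjunction, $a=v\,R(e)(b)\,u^*$ for an arrow $b\colon X'\to Y'$ of $RC$ and unitaries $u\colon R(e)X'\to R(e)X$ and $v\colon R(e)Y'\to R(e)Y$. Both unitaries come from $RC$, and hence so does $a$.
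\end{proof}

A \emph{twist} of a complex $\Cs$-category $D$ is a natural unitary $\zeta\colon\id_D\to\id_D$ with $\zeta^2=-1$. We write $D^\zeta$ for the complex $\Cs$-category with the same underlying real $\Cs$-category, on which $\ii$ acts as $\zeta$. The family $F\mapsto F(\zeta)$ is a twist of $\Cs(D,C)$, which we again denote by $\zeta$. The twist $\zeta=\ii$ changes nothing. If $\F=\R$, all twists below are to be ignored.

\begin{thm}\label{thm:EW}
\leavevmode
\begin{enumerate}
\item[(a)] The functor $\Lambda\colon\CC_\F\to\Fun(\CC_\F,\CC_\F)$, $D\mapsto-\otimes D$, is fully faithful.
\item[(b)] Let $L\dashv R$ be adjoint endofunctors of $\CC_\F$ and put $D=L\F$. The equivalence $\uni\Cs(D,-)\simeq\uni R$ given by adjunction extends to an equivalence $\Cs(D,-)^\zeta\simeq R$, for some twist $\zeta$ of $D$.
\item[(c)] If moreover $LE\simeq\F$ for some $E$, then $E\simeq D\simeq\F$.
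\end{enumerate}
\end{thm}

\begin{proof}
(a) Passing to right adjoints, we must show that the first map in
\begin{align*}
\Map(D,D')&\to\Nat_\F\big(\Cs(D',-),\Cs(D,-)\big)\to\Nat_\R\big(\Cs(D',-),\Cs(D,-)\big)\\
&\to\Nat\big(\Map(D',-),\Map(D,-)\big)
\end{align*}
is an equivalence. Here the subscripts indicate the target, $\CC_\F$ or $\CC_\R$. The composite is an equivalence by the Yoneda lemma, and so is the third map by Proposition~\ref{prop:tame}. The second map is fully faithful. It follows that all three are equivalences.

(b) By Propositions~\ref{prop:tame} and~\ref{prop:right}, the given equivalence extends to a natural real-linear equivalence $\theta\colon\Cs(D,-)\to R$. This settles the real case. In the complex case, let $\zeta_F$ be the automorphism of $F\colon D\to C$ that $\theta_C$ sends to the scalar $\ii$. Then $\zeta:=\zeta_{\id_D}$ is a twist of $D$. Since $R(F)$ is complex-linear, naturality of $\theta$ along $F$ gives $\zeta_F=F(\zeta)$. So $\theta_C$ is complex-linear on $\Cs(D,C)^\zeta$.

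(c) We first check that $LA\simeq A\otimes D^\zeta$ as real $\Cs$-categories. This is clear if $\F=\R$. If $\F=\C$, a $*$-functor $A\to\Cs(D,C)^\zeta$ is a real-bilinear $*$-preserving bifunctor $H$ from $A$ and $D$ to $C$ such that
\[
H(\ii a,d)=H(a,\zeta d),\qquad H(a,\ii d)=\ii H(a,d).
\]
The first identity says that $H$ is a real-linear $*$-functor on the algebraic tensor product of $A$ and $D^\zeta$. Regard the closure of its image as a $\Cs$-category with object set $\ob A\times\ob D$, on which $\ii$ acts as $H(1,\zeta)$. Then $H$ becomes complex-linear, so it extends to $A\otimes D^\zeta$. The second identity says that the extension, with values in $C$, is complex-linear after twisting $A\otimes D^\zeta$ by the original complex structure of $D$. Natural transformations correspond by density. So $LA$ is this twist of $A\otimes D^\zeta$, as required.

If $LE\simeq\F$, then $E\otimes D^\zeta$ is nonempty and all its Hom spaces are one-dimensional over $\F$. The algebraic tensor product embeds densely, so the same holds for $E$ and for $D$. In such a $\Cs$-category every arrow of norm one is unitary. Hence $E\simeq D\simeq\F$.
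\end{proof}

\begin{cor}\label{cor:auto}
Every autoequivalence of $\CC_\R$ is equivalent to the identity. Up to equivalence, $\CC_\C$ has exactly two autoequivalences, the identity and complex conjugation $C\mapsto C^{-\ii}$.
\end{cor}

\begin{proof}
For an autoequivalence $R$, part (c) of Theorem~\ref{thm:EW} applies, so $R\simeq\Cs(\F,-)^\zeta$. The twists of $\C$ are $\pm\ii$. An equivalence between the two resulting functors would induce a self-equivalence of $\uni=\Map(\C,-)$ that sends the unitary $\ii$ to $-\ii$. This is impossible, since by the Yoneda lemma every such self-equivalence is isomorphic to the identity.
\end{proof}

\subsection{Uniqueness of the tensor product}

Recall that $E_1$-, $E_2$- and $E_\infty$-monoidal mean monoidal, braided monoidal and symmetric monoidal.

\begin{thm}\label{thm:infty}
Let $1\le k\le\infty$, and let $\boxtimes$ be a biclosed $E_k$-monoidal structure on the $\infty$-category $\CC=\CC_\F$. Then the identity functor underlies an $E_k$-monoidal equivalence $(\CC,\boxtimes)\simeq(\CC,\otimes)$.
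\end{thm}

\begin{proof}
\emph{The unit.} Let $E$ be the unit. The left adjoint $-\boxtimes\F$ sends $E$ to $\F$. So $E\simeq\F$ by Theorem~\ref{thm:EW}(c), and we may take $E=\F$.

\emph{The bifunctor.} Let $R_B$ be right adjoint to $-\boxtimes B$. Since $\F\boxtimes B\simeq B$, Theorem~\ref{thm:EW}(b) gives $R_B\simeq\Cs(B,-)^\zeta$. Suppose $\F=\C$. An object $y\colon\F\to B$ induces a complex-linear $*$-functor $R_B(B)\to R_\F(B)\simeq B$, which on unitary groupoids is evaluation at $y$. It sends the scalar $\ii$ at the object $\id_B$ to $\zeta_y$. Hence $\zeta_y=\ii$ for all $y$, and the twist is trivial.

For both fields, then, $B\mapsto-\boxtimes B$ takes values in the essential image of the fully faithful functor $\Lambda$. It is thus equivalent to $\Lambda T$ for an endofunctor $T$ of $\CC$. Evaluation at $\F$ gives $T\simeq\id$. So $\boxtimes\simeq\otimes$ as functors $\CC\times\CC\to\CC$.

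\emph{Coherence.} We use the standard device of a contractible endomorphism operad. Let $T_n\colon\CC^n\to\CC$ be the $n$-fold maximal tensor product, with $T_0=\F$. Currying the first variable turns $T_n$ into $\Lambda T_{n-1}$. By Theorem~\ref{thm:EW}(a) and induction, evaluation at $(\F,\dots,\F)$ is therefore an equivalence of automorphism spaces $\operatorname{Aut}(T_n)\to\operatorname{Aut}(\F)$.

Let $\mathcal P$ be the cartesian monoidal $\infty$-category of large $\infty$-categories with a distinguished object, and let $X=(\CC,\F)\in\mathcal P$. The space $\Map_{\mathcal P}(X^n,X)$ is the fiber over $\F$ of the evaluation map $\Fun(\CC^n,\CC)^\simeq\to\CC^\simeq$. Let $O(n)$ be the union of those components of this fiber where the underlying functor is equivalent to $T_n$. It is the fiber of $B\operatorname{Aut}(T_n)\to B\operatorname{Aut}(\F)$, so it is contractible for every $n\ge0$.

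An $E_k$-monoidal $\infty$-category is canonically pointed by its unit, because the trivial $E_k$-algebra is initial~\cite[\S3.2.1]{HA}. So $\boxtimes$ and $\otimes$ both make $X$ an $E_k$-algebra in $\mathcal P$. Their multiplications lie in the connected space $O(2)$, so they induce the same commutative monoid $\bar X$ in the homotopy category $h\mathcal P$. Form the pullback of $\infty$-operads
\[
\mathcal O=\mathrm{Comm}\times_{(h\mathcal P)^\times}\mathcal P^\times
\]
along the map that classifies $\bar X$. Both algebra structures lift to maps $E_k\to\mathcal O$. Up to equivalence $\mathcal O$ has one color, and its spaces of operations are the contractible spaces $O(n)$. Hence $\mathcal O$ is equivalent to the final $\infty$-operad $\mathrm{Comm}$, and the two lifts are equivalent. This gives an $E_k$-monoidal equivalence whose underlying functor lies in $O(1)$, and so is equivalent to the identity.
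\end{proof}

\end{document}
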